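\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\bsQ}{{\boldsymbol{Q}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\f}{\frac}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

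\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Witten Index in $1+1$ Dimensions]{The Witten Index in $1+1$ Dimensions: General Potentials and a Sharp Trace Norm Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carey, Gesztesy, Levitina, Potapov, Sukochev, and Zanin computed the Witten index of the non-Fredholm operator $\partial_t-i\partial_x+\theta(t)\phi(x)$ under regularity and decay assumptions on $\theta$ and $\phi$. We study
\[
\bsD=\partial_t-i\partial_x+\Phi(t,x)\quad\text{in } L^2(\bbR^2;\bbC^m),
\]
where $\Phi$ is any Hermitian matrix-valued function satisfying a local integrability condition. With $\bsH_1=\bsD^*\bsD$ and $\bsH_2=\bsD\bsD^*$, we prove the identity
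\[
\sup_{\mu>0}\,\mu\,\big\|(\bsH_1+\mu)^{-1}-(\bsH_2+\mu)^{-1}\big\|_{\cB_1}=\f{1}{2\pi}\Var(\Phi),
\]
where $\Var(\Phi)\in[0,\infty]$ is the total variation of $\partial_t\Phi$. We also show that the index formula needs no assumption at infinity. Whenever the resolvent difference is trace class, the flux $(2\pi)^{-1}\iint\tr\partial_t\Phi$ exists as an improper integral, and it equals both the Witten index $W_r(\bsD)$ and the spectral shift function $\xi(\lambda;\bsH_2,\bsH_1)$ for a.e.\ $\lambda>0$. In particular, the original formula holds for every $\phi\in L^1(\bbR)$ and every $\theta$ of bounded variation with limits $0$ and $1$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

The starting point of this paper is the index theorem for a non-Fredholm differential operator proved in \cite{CGLPSZ16}. It belongs to the study of operators $\bsD=(d/dt)+A(t)$, where $A(t)$, $t\in\bbR$, is a path of self-adjoint operators with asymptotes $A_\pm$. Put $\bsH_1=\bsD^*\bsD$ and $\bsH_2=\bsD\bsD^*$. If the difference of their resolvents is trace class, the Witten index of \cite{BGGSS87}, \cite{GS88} is
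\begin{equation}\label{1.1}
W_r(\bsD)=\lim_{\mu\downarrow0}\mu\tr\big((\bsH_1+\mu)^{-1}-(\bsH_2+\mu)^{-1}\big),
\end{equation}
provided the limit exists. For trace class and relatively trace class paths, \cite{Pu08}, \cite{GLMST11}, and \cite{CGPST17} express this number, and the spectral shift function $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, in terms of $\xi(\,\cdot\,;A_+,A_-)$.

The path $A(t)=-i(d/dx)+\theta(t)\phi(x)$ in $L^2(\bbR)$ is not of that type. It was shown in \cite{CGLPSZ16} that nevertheless
\begin{equation}\label{1.2}
W_r(\bsD)=\xi(\lambda;\bsH_2,\bsH_1)=\xi(\nu;A_+,A_-)=\f{1}{2\pi}\int_\bbR\phi(x)\,dx
\end{equation}
for a.e.\ $\lambda>0$ and a.e.\ $\nu\in\bbR$. There $\phi$ is integrable, bounded, and Lipschitz, and $\theta$ is Lipschitz with $\theta'\in L^1(\bbR)$, $\theta(-\infty)=0$, and $\theta(\infty)=1$. A matrix-valued version, for $\phi\in W^{1,1}(\bbR)$ with $\phi'$ bounded, appears in \cite{CGGLPSZ16}.

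Subsequent work has gone toward abstract paths and higher dimensions. Bounded perturbations satisfying relative Schatten class conditions are treated in \cite{CGLS16} and \cite{CLPS21}, and massless Dirac operators in \cite{CGLNSZ21} and \cite{Fu24}. F\"urst and Kevo \cite{FK26} recently admitted unbounded perturbations. They keep $\dom(A(t))$ fixed, and require absolute continuity of the path and an integrated trace norm condition on $A'(t)$. In all the results for paths just mentioned, the asymptotes $A_\pm$ exist by hypothesis.

There is a second line of earlier work. The operator $\partial_t-i\partial_x+\Phi(t,x)$ is the chiral Dirac operator of a gauge field on the plane with curvature $\partial_t\Phi$, and every smooth gauge field can be brought to this form. For rotationally symmetric magnetic fields, the equality of Witten index, spectral shift function, and flux goes back to \cite{BGGSS87}; see also \cite{An90}. The related count of zero modes is the Aharonov--Casher theorem \cite{AC79}, extended to finite measures in \cite{EV02}.

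This suggests two questions about \eqref{1.2}. How large is the resolvent difference in trace norm? Does the formula hold whenever the trace in \eqref{1.1} makes sense? We answer both for matrix-valued potentials $\Phi(t,x)$, under a local condition that serves to define $\bsD$. The resolvent difference at the point $-\mu$ has trace norm at most $(2\pi\mu)^{-1}$ times the total variation of $\partial_t\Phi$, and for every $\Phi$ this bound is attained asymptotically as $\mu\to\infty$. The answer to the second question is yes, with no decay, no growth restriction, and no asymptotes assumed. To our knowledge, both statements are new even for smooth scalar potentials.

The main tool is the unitary equivalence of $\bsD$ and $\bsD-\zeta$, $\zeta\in\bbC$. The idea of studying the whole family $\bsD-\zeta$ comes from the theory of the principal function \cite{CP77}. The monotonicity formula in Section \ref{s5} was suggested by the resemblance of \eqref{2.7} to the real ADHM equation \cite{ADHM78}. No result of either theory is used. The construction of $\bsD$ adapts Kato's resolvent method \cite{Ka66}, and Section \ref{s6} starts from a resolvent form of the transgression formula of local index theory. Our main results are stated in part IV of Section \ref{s2}.

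\section{The Strategy and Statement of Results}\label{s2}

$\mathbf{I}$. {\bf The model.} Our standing assumption is the following.

\begin{hypothesis}\label{h2.1}
Let $m\in\bbN$, and let $\Phi$ be a measurable function on $\bbR^2$ with values in the Hermitian $m\times m$ matrices, such that
\begin{equation}\label{2.1}
\int_{-L}^{L}\esssup_{|t|\le L}\|\Phi(t,x)\|\,dx<\infty\quad\text{for all } L>0.
\end{equation}
\end{hypothesis}

In $\cH=L^2(\bbR^2;\bbC^m)$ we define $\bsD=\partial_t-i\partial_x+\Phi$ on the domain of all $u\in\cH$ such that
\begin{equation}\label{2.2}
\beta u\in L^\infty\big(\bbR;dx;L^2(\bbR;dt;\bbC^m)\big)\ \text{ for all }\beta\in C_0^\infty(\bbR^2),\qquad (\partial_t-i\partial_x+\Phi)u\in\cH.
\end{equation}
The first condition makes $\Phi u$ locally integrable, and the second is meant in the sense of distributions. By Lemma \ref{l4.1}, $\bsD$ is closed and densely defined, and $\bsD^*=-\partial_t-i\partial_x+\Phi$ on the analogous domain. Functions in $W^{1,2}_\loc$ satisfy the first condition. Hence, by elliptic regularity, $\bsD$ is the maximal operator if $\Phi$ is locally bounded, and $\dom(\bsD)=W^{1,2}(\bbR^2;\bbC^m)$ if $\Phi$ is bounded, as in \cite{CGLPSZ16}.

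For $\mu>0$ we put
\begin{equation}\label{2.3}
\bsH_1=\bsD^*\bsD,\quad \bsH_2=\bsD\bsD^*,\quad R_j(\mu)=(\bsH_j+\mu)^{-1},\quad E(\mu)=R_1(\mu)-R_2(\mu).
\end{equation}
Multiplying out, one finds
\begin{equation}\label{2.4}
E(\mu')=K_2(\mu')E(\mu)K_1(\mu'),\quad K_j(\mu')=(\bsH_j+\mu)R_j(\mu')=I-(\mu'-\mu)R_j(\mu').
\end{equation}
So if $E(\mu)$ is trace class for one $\mu$, it is trace class for all $\mu$, and we write $E\in\cB_1$. In that case $E(\cdot)$ is smooth in trace norm, and by \eqref{A.1}, $\|E(\mu)\|_1\to0$ as $\mu\to\infty$.

For locally integrable $\Phi$, define
\begin{equation}\label{2.5}
\Var(\Phi)=\sup\bigg\{\iint\tr(\Phi\,\partial_t\eta)\,dt\,dx\ \bigg|\ \eta=\eta^*\in C_0^\infty(\bbR^2;\bbC^{m\times m}),\ \|\eta\|_\infty\le1\bigg\}.
\end{equation}
This is finite precisely when $\partial_t\Phi$ is a finite measure, and it equals $\iint\tr|\partial_t\Phi|$ for smooth $\Phi$. Suppose $\Var(\Phi)<\infty$. The slicing theorem \cite[Theorem 3.103]{AFP00}, applied to each entry, says that $\Phi(\,\cdot\,,x)$ has finite essential variation $v(x)$ for a.e.\ $x$, with $v\in L^1(\bbR)$. Thus the essential limits $\Phi_\pm(x)$ as $t\to\pm\infty$ exist, and
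\begin{equation}\label{2.6}
\|\Phi(t,x)-\Phi_-(x)\|\le v(x)\ \text{ a.e.},\quad \Phi_\pm\in L^1_\loc,\quad \Phi_+-\Phi_-\in L^1.
\end{equation}
In particular, Hypothesis \ref{h2.1} then holds automatically.

\smallskip
$\mathbf{II}$. {\bf The trace norm.} For smooth $\Phi$, write $F=\partial_t\Phi=F_+-F_-$, where $F_\pm=(|F|\pm F)/2$. Since $\bsH_2-\bsH_1=2F$, we may introduce
\begin{equation}\label{2.7}
\bsH_3=\bsH_1+2F_+=\bsH_2+2F_-,\quad R_3=(\bsH_3+\mu)^{-1},\quad E_j=R_j-R_3\ge0,\ \ j=1,2.
\end{equation}
Then $E=E_1-E_2$. We show that $\mu\tr E_j(\mu)$ increases with $\mu$. It is therefore bounded by its limit at infinity, which is explicit.

\smallskip
$\mathbf{III}$. {\bf Localized traces.} For real-valued $\eta\in C_0^\infty(\bbR^2)$, let
\begin{equation}\label{2.8}
\cF_\eta(\Phi)=-\f{1}{2\pi}\iint(\partial_t\eta)\tr\Phi\,dt\,dx .
\end{equation}
We prove that $\mu\tr(\eta E(\mu))\to\cF_\eta(\Phi)$ as $\mu\to\infty$, and that the variation of this function of $\mu$ is controlled by the second derivatives of $\eta$ alone. Spreading out $\eta$ then gives the index formula.

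\smallskip
$\mathbf{IV}$. {\bf The main results.} We set $\|T\|_1=\infty$ if $T$ is not trace class.

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1}. Then, as an identity in $[0,\infty]$,
\begin{equation}\label{2.9}
\sup_{\mu>0}\mu\|E(\mu)\|_1=\lim_{\mu\to\infty}\mu\|E(\mu)\|_1=\f{1}{2\pi}\Var(\Phi).
\end{equation}
\end{theorem}

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.1} and $E\in\cB_1$. Let $\eta\in C_0^\infty(\bbR^2)$ be real-valued with $\eta(0,0)=1$, and put $\eta_L(t,x)=\eta(t/L,x/L)$. Then the flux
\begin{equation}\label{2.10}
\cF(\Phi)=\lim_{L\to\infty}\cF_{\eta_L}(\Phi)
\end{equation}
exists, is finite, and does not depend on $\eta$. The Witten index exists, and for all $\mu>0$ and a.e.\ $\lambda>0$,
\begin{equation}\label{2.11}
W_r(\bsD)=\mu\tr E(\mu)=\xi(\lambda;\bsH_2,\bsH_1)=\cF(\Phi).
\end{equation}
\end{theorem}

Here $\xi(\lambda;\bsH_2,\bsH_1)=0$ for $\lambda<0$ by convention. The two theorems combine to give the following form of \eqref{1.2}.

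\begin{corollary}\label{c2.4}
Let $\Phi$ be Hermitian and locally integrable with $\Var(\Phi)<\infty$, and let $A_\pm=-i(d/dx)+\Phi_\pm$. Then $E\in\cB_1$, and for a.e.\ $\lambda>0$ and a.e.\ $\nu\in\bbR$,
\begin{equation}\label{2.12}
W_r(\bsD)=\xi(\lambda;\bsH_2,\bsH_1)=\xi(\nu;A_+,A_-)=\f{1}{2\pi}\int_\bbR\tr\big(\Phi_+(x)-\Phi_-(x)\big)\,dx,
\end{equation}
with $\xi(\,\cdot\,;A_+,A_-)$ normalized as in Section \ref{s3}.
\end{corollary}

For $\Phi=\theta(t)\phi(x)$, the number $\Var(\Phi)$ is the variation of $\theta$ times $\int\tr|\phi|$. Thus \eqref{1.2} holds for all $\phi\in L^1(\bbR)$ and all $\theta$ of bounded variation with limits $0$ and $1$.

\smallskip
$\mathbf{V}$. {\bf Outline.} Section \ref{s3} deals with the pair $(A_+,A_-)$. In Section \ref{s4} we construct $\bsD$ and estimate its resolvents. The upper bound in Theorem \ref{t2.2} is proved in Section \ref{s5}, and the lower bound in Section \ref{s6}. Section \ref{s7} computes $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, and Section \ref{s8} treats the Witten index. The standard facts we rely on are stated in Appendix \ref{sA}.

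\smallskip
$\mathbf{VI}$. {\bf Notation.} The Schatten classes are denoted by $\cB_p$, with norms $\|\cdot\|_p$. For matrices and operators, $\|\cdot\|$ is the operator norm and $|T|=(T^*T)^{1/2}$. Functions are identified with multiplication operators, $1_\Omega$ is the indicator function of $\Omega$, and $W^s=W^{s,2}(\bbR^2;\bbC^m)$. Throughout, $\kappa=\mu^{1/2}$, and the argument $\mu$ is often omitted. We call $\Phi$ \emph{regular} if it is smooth and bounded with all derivatives bounded. We call it \emph{dominated by $w$} if $w\in L^1(\bbR)$ and $\|\Phi(t,x)\|\le w(x)$ a.e.

\section{The Spectral Shift Function $\xi(\,\cdot\,;A_+,A_-)$}\label{s3}

This section extends a computation of \cite{CGLPSZ16}, \cite{CGGLPSZ16} to unbounded potentials. Let $\Phi_\pm\in L^1_\loc(\bbR)$ be Hermitian with $B=\Phi_+-\Phi_-\in L^1(\bbR)$. For $s\in[0,1]$, let $\Psi_s$ be the unitary solution of $\Psi_s'=-i(\Phi_-+sB)\Psi_s$, $\Psi_s(0)=I$. Then
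\[
A_s=-i(d/dx)+\Phi_-+sB=\Psi_s\big(-i(d/dx)\big)\Psi_s^*
\]
is self-adjoint on its maximal domain, with $A_0=A_-$ and $A_1=A_+$. For $\pm\Im(z)>0$, the kernel of $(A_s-z)^{-1}$ is $\pm ie^{iz(x-y)}\Psi_s(x)\Psi_s(y)^*$ if $\pm(x-y)>0$, and zero otherwise. Hence $Y_s(z)=|B|^{1/2}(A_s-z)^{-1}$ is continuous in $s$ in Hilbert--Schmidt norm, and $\|Y_s(z)\|_2^2=(2|\Im(z)|)^{-1}\int\tr|B|$. Integration of $(\Psi_s^*\Psi_r)'=i(s-r)\Psi_s^*B\Psi_r$ gives
\begin{equation}\label{3.1}
(A_s-z)^{-1}-(A_r-z)^{-1}=(r-s)\,Y_s(\ol z)^*\sgn(B)Y_r(z)\in\cB_1 .
\end{equation}

Thus $\xi(\,\cdot\,;A_+,A_-)$ is defined up to a constant. In the spirit of \cite{CGLPSZ16}, we fix the constant by means of the Cayley transforms $C_s=(A_s-i)(A_s+i)^{-1}$ and continuity along a path. We require
\begin{equation}\label{3.2}
2i\int_\bbR\f{\xi(\nu;A_+,A_-)}{\nu^2+1}\,d\nu=\ln\det(C_1C_0^{-1}),
\end{equation}
where $\ln\det(C_sC_0^{-1})$ is continued from the value $0$ at $s=0$.

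\begin{lemma}\label{l3.1}
For a.e.\ $\nu\in\bbR$, $\xi(\nu;A_+,A_-)=(2\pi)^{-1}\int_\bbR\tr B(x)\,dx$.
\end{lemma}

\begin{proof}
Conjugation by $e^{i\nu x}$ shows that the trace of \eqref{3.1} does not depend on $\Re(z)$. It is analytic and tends to zero as $|\Im(z)|\to\infty$, so it vanishes. By Appendix \ref{sA}\,(d), $\xi(\,\cdot\,;A_+,A_-)$ is a constant $c$, and the left side of \eqref{3.2} is $2\pi ic$. By \eqref{3.1},
\[
\f{d}{ds}\ln\det(C_sC_0^{-1})=\tr(C_s'C_s^{-1})=2i\tr\big(Y_s(i)^*\sgn(B)Y_s(i)\big)=i\int_\bbR\tr B(x)\,dx .
\]
Integration over $s\in[0,1]$ gives the value of $c$.
\end{proof}

\section{The $(1+1)$-Dimensional Model}\label{s4}

Let $\gh=L^2(\bbR;dt;\bbC^{2m})$, so that $\cH\oplus\cH=L^2(\bbR;dx;\gh)$. With the Pauli matrices $\sigma_1,\sigma_2$, we consider
\[
\bsQ=\bsQ_0+\cV,\quad \bsQ_0=-i\sigma_1\partial_x-i\sigma_2\partial_t,\quad \cV(x)=\sigma_1\otimes\Phi(\,\cdot\,,x),
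\]
on the domain described by the analogue of \eqref{2.2}. This operator is off-diagonal, and its lower left entry is $\bsD$. Once it is known to be self-adjoint, the assertions following \eqref{2.2} hold, and
\begin{equation}\label{4.1}
G^\pm=(\bsQ\mp i\kappa)^{-1}=\begin{pmatrix}\pm i\kappa R_1&S^*\\ S&\pm i\kappa R_2\end{pmatrix},\quad S=\bsD R_1,\quad S^*=\bsD^*R_2 .
\end{equation}
Moreover, $R:=R_1\oplus R_2=G^+G^-=(G^+-G^-)/(2i\kappa)$. For real $\beta\in C_0^\infty(\bbR^2)$, the commutator $c_\beta=[\bsQ_0,\beta]$ is a bounded skew-Hermitian matrix function supported in $\supp\nabla\beta$.

Given $0\le w\in L^1(\bbR)$, we put
\[
d_\kappa(x)=\int_\bbR\sech(\kappa(x-y)/4)\,w(y)\,dy,\qquad\delta_\kappa=\|d_\kappa\|_\infty .
\]
As $\kappa\to\infty$,
\begin{equation}\label{4.2}
\delta_\kappa\to0,\qquad \|\kappa d_\kappa-4\pi w\|_{L^1}\to0,\qquad\|d_\kappa'\|_{L^1}\to0 .
\end{equation}
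These limits are clear for $w\in C_0^\infty(\bbR)$. They follow in general because each of the three quantities is at most a constant times $\|w\|_{L^1}$. We say that $\kappa$ is \emph{large} if $\kappa\ge2$ and $\delta_\kappa\le1/4$. Finally, let $\rho(t)=(t+i)^{-1}$.

\begin{lemma}\label{l4.1}
$(i)$ Under Hypothesis \ref{h2.1}, $\bsQ$ is self-adjoint, and the compactly supported elements of its domain form a core.

\noindent $(ii)$ Suppose $\Phi$ is dominated by $w$ and $\kappa$ is large. Then $R$ is an integral operator in $x$ whose kernel $r(x,y)$ takes values in the bounded operators on $\gh$. If $r_0(x-y)$ denotes this kernel for $\Phi=0$, then, with $C$ depending only on $m$,
\begin{align}
\|r(x,y)\rho\|_2&\le C\kappa^{-1/2}e^{-\kappa|x-y|/4},\label{4.3}\\
\|(r(x,y)-r_0(x-y))\rho\|_2&\le C\kappa^{-1/2}d_\kappa(y)\,e^{-\kappa|x-y|/4}.\label{4.4}
\end{align}
\end{lemma}

\begin{proof}
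We begin with the dominated case. Let $\tau$ be the Fourier variable dual to $t$, and let $\omega=(\tau^2+\kappa^2)^{1/2}$. The kernels of $(\bsQ_0\mp i\kappa)^{-1}$ and $(\bsQ_0^2+\mu)^{-1}$ are the Fourier multipliers
\[
g_0^\pm(x)=\f12\Big(i\sigma_1\sgn(x)+\f{\sigma_2\tau\pm i\kappa}{\omega}\Big)e^{-\omega|x|},\qquad r_0(x)=\f{e^{-\omega|x|}}{2\omega}.
\]
One has $\|g_0^\pm(x)\|\le e^{-\kappa|x|}$ and $\|\partial_\tau g_0^\pm(x)\|\le(\kappa^{-1}+|x|)e^{-\kappa|x|}$. Since $\rho^{-1}g_0^\pm\rho=g_0^\pm+i(\partial_\tau g_0^\pm)\rho$ and $\kappa\ge2$, we get the first of the bounds
\begin{equation}\label{4.5}
\|\rho^{-1}g_0^\pm(x)\rho\|\le2e^{-\kappa|x|/2},\qquad\|r_0(x)\rho\|_2\le(m/\kappa)^{1/2}e^{-\kappa|x|}.
\end{equation}
The second follows from $\|\rho\|_{L^2}^2=\pi$ and $\int\omega^{-2}d\tau=\pi/\kappa$. Next, for $n\ge1$, $x_0=x$, and $x_{n+1}=y$,
\begin{equation}\label{4.6}
\int_{\bbR^n}\prod_{j=0}^ne^{-\kappa|x_j-x_{j+1}|/2}\prod_{j=1}^nw(x_j)\,dx_j\le\delta_\kappa^{n-1}d_\kappa(y)\,e^{-\kappa|x-y|/4}.
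\end{equation}
To see this, spend half of each exponent on the triangle inequality, discard what remains of the factor $j=0$, and integrate over $x_1,\dots,x_n$ in this order.

By \eqref{4.6}, the series of composed kernels $g^\pm=\sum_{n\ge0}(-1)^ng_0^\pm(\cV g_0^\pm)^n$ converges, with $\|g^\pm(x,y)\|\le2e^{-\kappa|x-y|/4}$. It defines bounded operators $G^\pm$ from $L^2(\bbR;\gh)$ to $L^2(\bbR;\gh)\cap L^\infty(\bbR;\gh)$, and $(G^+)^*=G^-$. Let $\bsQ'$ be the restriction of $\bsQ$ to those elements of its domain that lie in $L^\infty(\bbR;\gh)$.

If $u=G^\pm h$, then $\cV u\in L^1(\bbR;\gh)$ and $u=g_0^\pm*(h-\cV u)$. Hence $u\in\dom(\bsQ')$ and $(\bsQ'\mp i\kappa)u=h$. If $(\bsQ'\mp i\kappa)u=0$, then $u=-g_0^\pm*(\cV u)$, because $\bsQ_0\mp i\kappa$ is injective on tempered distributions. This gives $\|u\|_{L^\infty}\le\delta_\kappa\|u\|_{L^\infty}$, so $u=0$. Thus $G^\pm=(\bsQ'\mp i\kappa)^{-1}$, and $\bsQ'$ is self-adjoint.

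Since $g_0^+-g_0^-=2i\kappa r_0$, telescoping shows that the kernel of $(G^+-G^-)/(2i\kappa)$ satisfies
\begin{equation}\label{4.7}
r\rho=\sum_{k,l\ge0}(-1)^{k+l}(g_0^+\cV)^k\,(r_0\rho)\,(\cV\rho^{-1}g_0^-\rho)^l .
\end{equation}
By \eqref{4.5} and \eqref{4.6}, a term with $k+l=n\ge1$ has Hilbert--Schmidt norm at most $2^n(m/\kappa)^{1/2}$ times the right side of \eqref{4.6}. Summation gives \eqref{4.4}, and then \eqref{4.3}. This proves $(ii)$ once we know that $\bsQ'=\bsQ$, and that will follow from $(i)$.

Now assume only Hypothesis \ref{h2.1}. Cutoffs $\beta$ preserve $\dom(\bsQ)$, and $[\bsQ,\beta]=c_\beta$. Letting $\beta$ tend to $1$ by dilation, we see that the compactly supported elements are dense in the graph norm. On elements supported in an open square $\Omega$, the operator $\bsQ$ agrees with the self-adjoint operator $\wti\bsQ'$ belonging to the dominated potential $\Phi1_\Omega$. Hence $\bsQ$ is symmetric and densely defined. Let $u\in\dom(\bsQ^*)$, $\beta\in C_0^\infty(\Omega)$ real, and $h\in\dom(\wti\bsQ')$. Then
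\[
(\wti\bsQ'h,\beta u)=(\bsQ\beta h-c_\beta h,u)=(h,\beta\bsQ^*u+c_\beta u).
\]
Thus $\beta u\in\dom(\wti\bsQ')$ and $\wti\bsQ'\beta u=\beta\bsQ^*u+c_\beta u$. As $\Omega$ and $\beta$ are arbitrary, $u\in\dom(\bsQ)$.
\end{proof}

Let $b$ be a bounded matrix function with compact support. In the setting of Lemma \ref{l4.1}\,$(ii)$, integration of the square of \eqref{4.3}, together with $\|G^\pm b\|_4^2=\|b^*Rb\|_2$, gives
\begin{equation}\label{4.8}
\|Rb\|_2\le C_b\,\kappa^{-1},\qquad\|G^\pm b\|_4\le C_b\,\kappa^{-1/2}.
\end{equation}

\begin{lemma}\label{l4.2}
Let $\Phi$ be dominated by $w_0$. There are $w\ge w_0$ and mollifications $\Phi_n=\Phi*\varphi_n$ that are regular, are dominated by $w$, and have the following properties. The operators $R_n$ belonging to $\Phi_n$ converge strongly to $R$ for every $\mu>0$. If $\kappa$ is large with respect to $w$, then $\|(R_n-R)b\|_2\to0$ for every $b$ as above.
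\end{lemma}

\begin{proof}
Take $\varphi_n(t,x)=\chi_n(t)\chi_n(x)$, where $\chi_n\ge0$ are standard mollifiers with $\|w_0*\chi_n-w_0\|_{L^1}\le2^{-n}$. Put $w=w_0+\sum_n|w_0*\chi_n-w_0|$. Then $\Phi_n$ is regular and dominated by $w$, and $\Phi_n\to\Phi$ a.e. Hence $\cV_n(x)\to\cV(x)$ strongly in $\gh$ for a.e.\ $x$. Dominated convergence in the series for $g^\pm$ shows that $\bsQ_n\to\bsQ$ in the strong resolvent sense. Dominated convergence in \eqref{4.7}, together with \eqref{A.1}, gives the last assertion.
\end{proof}

\begin{lemma}\label{l4.3}
Assume Hypothesis \ref{h2.1}.

\noindent $(i)$ Let $b$ be bounded with compact support, let $G_1,\dots,G_4\in\{G^+,G^-\}$, and let $c_1,c_2,c_3$ be constant matrices. Then $bG_1c_1G_2\cdots c_{k-1}G_k\in\cB_{4/k}$ for $1\le k\le4$.

\noindent $(ii)$ Let $\Omega$ be an open square, $\wti\Omega$ its concentric double, and $\wti R$ the operator $R$ for the potential $\wti\Phi=\Phi1_{\wti\Omega}$. Then for all sufficiently large $\kappa$,
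\begin{equation}\label{4.9}
\|1_\Omega(R-\wti R)\|_1\le C\kappa^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G$ for $G^+$ or $G^-$, and $\wti G$ for the corresponding resolvent for $\wti\Phi$. For real $\beta\in C_0^\infty(\wti\Omega)$,
\begin{equation}\label{4.10}
\beta G=\wti G\beta+\wti Gc_\beta G .
\end{equation}
By \eqref{4.8}, $\beta G\in\cB_4$ for large $\kappa$. The resolvent equation extends this to all $\kappa>0$. Since $\Omega$ is arbitrary, $(i)$ holds for $k=1$. If $\beta=1$ on $\supp b$, then $bG_1=bG_1(\beta+c_\beta G_1)$. So $(i)$ follows by induction from H\"older's inequality.

Subtract from \eqref{4.10} the same identity with $\wti G$ in place of $G$. This gives $b(G-\wti G)=b\wti Gc_\beta(G-\wti G)$ whenever $b\beta=b$. Choose $\beta_1,\dots,\beta_4\in C_0^\infty(\wti\Omega)$ with $\beta_1=1$ on $\Omega$ and $\beta_{j+1}=1$ on $\supp\beta_j$. Then
\[
1_\Omega(G-\wti G)=1_\Omega\wti Gc_{\beta_1}\wti Gc_{\beta_2}\wti Gc_{\beta_3}\wti Gc_{\beta_4}(G-\wti G).
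\]
By \eqref{4.8}, this has trace norm at most $C\kappa^{-3}$. Now use $R=(G^+-G^-)/(2i\kappa)$.
\end{proof}

We close this section with the symmetry that underlies Sections \ref{s5} and \ref{s7}. For $\zeta\in\bbC$, the unitary operator $U_\zeta=e^{-i(t\Im(\zeta)+x\Re(\zeta))}$ commutes with all multiplication operators, and
\begin{equation}\label{4.11}
U_\zeta^*\bsD U_\zeta=\bsD-\zeta .
\end{equation}
For an operator $T$ we write $T^\zeta=U_\zeta^*TU_\zeta$. The symbols $\partial T$ and $\ol\partial T$ denote the derivatives $\partial T^\zeta/\partial\zeta$ and $\partial T^\zeta/\partial\ol\zeta$ at $\zeta=0$. If $T^\zeta$ is differentiable in trace norm, then
\begin{equation}\label{4.12}
\tr(\partial T)=\tr(\ol\partial T)=0,
\end{equation}
because $\tr(T^\zeta)$ is constant.

\section{The Trace Norm Bound}\label{s5}

\begin{theorem}\label{t5.1}
Let $\Phi$ be regular, and suppose that $F=\partial_t\Phi$ satisfies $\sum_{k\in\bbZ^2}\|F1_{k+[0,1)^2}\|_\infty<\infty$. Then the operators $E_1,E_2$ in \eqref{2.7} are trace class, and
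\begin{equation}\label{5.1}
\f{d}{d\mu}\big(\mu\tr E_1\big)=\mu\tr(E_2E_1)+\tr(PE_1)\ge0,\qquad P=\ol{\bsD^*E_2\bsD}\ge0 .
\end{equation}
Likewise, $\mu\tr E_2$ is nondecreasing. Consequently,
\begin{equation}\label{5.2}
\mu\|E(\mu)\|_1\le\f{1}{2\pi}\iint\tr|F|\,dt\,dx,\qquad\mu>0 .
\end{equation}
\end{theorem}

\begin{proof}
For $j=1,2,3$, the operator $\bsH_j$ has domain $W^2$ and differs from $-\Delta$ by a first-order operator with bounded coefficients. By duality and interpolation, $R_j$ maps $W^{s-2}$ boundedly to $W^s$ for $0\le s\le2$. In particular, $P$ is bounded. By \eqref{4.11},
\[
\bsH_j^\zeta=\bsH_j-\zeta\bsD^*-\ol\zeta\bsD+|\zeta|^2 .
\]
So $R_j^\zeta\colon W^{s-2}\to W^s$ is smooth in $\zeta$, and $\ol\partial R_j=R_j\bsD R_j$.

Let $\Lambda=(I-\Delta)^{1/2}$, and let $\square$ be a unit square. By Appendix \ref{sA}\,(b), $\Lambda^{-1}1_\square\in\cB_3$ and $1_\square\Lambda^{-2}\in\cB_{3/2}$. Summing over the unit squares shows that $F_\pm\colon W^2\to W^{-1}$ is trace class. Hence $E_1^\zeta=2R_1^\zeta F_+R_3^\zeta$ is a smooth family of trace class operators from $\cH$ to $W^1$, and the same holds for $E_2^\zeta$.

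We may therefore apply \eqref{4.12} to $T=\bsD^*E_1$. Since $\ol\partial\bsD^*=-I$ and $\ol\partial E_1=E_1\bsD R_1+R_3\bsD E_1$, we obtain
\begin{equation}\label{5.3}
0=-\tr E_1+\tr(\bsD^*E_1\bsD R_1)+\tr(\bsD^*R_3\bsD E_1).
\end{equation}
On $W^1$ one has $\bsD R_1\bsD^*=I-\mu R_2$ and $\bsD^*R_2\bsD=I-\mu R_1$. Moving the bounded factor $\bsD R_1$ to the front, we see that the second term in \eqref{5.3} equals $\tr((I-\mu R_2)E_1)$. As $R_3=R_2-E_2$, the third term equals $\tr((I-\mu R_1-P)E_1)$. Thus
\begin{equation}\label{5.4}
\tr E_1=\mu\tr\big((R_1+R_2)E_1\big)+\tr(PE_1).
\end{equation}
On the other hand, $dE_1/d\mu=-R_1^2+R_3^2=-R_1E_1-E_1R_3$, so
\[
\f{d}{d\mu}\big(\mu\tr E_1\big)=\tr E_1-\mu\tr\big((R_1+R_3)E_1\big).
\]
Inserting \eqref{5.4} gives the identity in \eqref{5.1}. Both terms on its right side are traces of products of two nonnegative operators, and hence are nonnegative. Interchanging $\bsD$ and $\bsD^*$ gives the assertion for $E_2$.

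Let $R_0=(-\Delta+\mu)^{-1}$. As $\mu\to\infty$, the operators $J_j=(-\Delta+\mu)R_j=(I+(\bsH_j+\Delta)R_0)^{-1}$ tend to $I$ in norm. Furthermore,
\[
E_1=2J_1^*R_0F_+R_0J_3,\qquad\mu\|R_0F_+R_0\|_1=\mu\tr(R_0F_+R_0)=\f1{4\pi}\iint\tr F_+ .
\]
Hence $\mu\tr E_1$ increases to $(2\pi)^{-1}\iint\tr F_+$. Similarly, $\mu\tr E_2$ increases to $(2\pi)^{-1}\iint\tr F_-$. Since $\|E\|_1\le\tr E_1+\tr E_2$, this proves \eqref{5.2}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t2.2}]
Let $\Var(\Phi)<\infty$. Suppose first that $\Phi$ is dominated, and take $\Phi_n$ from Lemma \ref{l4.2}. Then $\partial_t\Phi_n$ is the convolution of a finite measure with $\varphi_n\in C_0^\infty(\bbR^2)$, so Theorem \ref{t5.1} applies. By \eqref{2.5}, $\iint\tr|\partial_t\Phi_n|\le\Var(\Phi)$. Strong convergence and \eqref{A.2} now give
\begin{equation}\label{5.5}
\mu\|E(\mu)\|_1\le(2\pi)^{-1}\Var(\Phi).
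\end{equation}

In general, $\Phi^{(N)}=\Phi1_{\{|x|\le N\}}$ is dominated by \eqref{2.6}, and $\Var(\Phi^{(N)})\le\Var(\Phi)$. The corresponding operators $\bsQ^{(N)}$ agree with $\bsQ$ on any given compactly supported element of $\dom(\bsQ)$ once $N$ is large. By Lemma \ref{l4.1}\,$(i)$, they converge to $\bsQ$ in the strong resolvent sense. A second application of \eqref{A.2} proves \eqref{5.5}.
\end{proof}

\section{Localized Traces at High Energy}\label{s6}

Let $\Gamma_\kappa$ be the convolution kernel of $R_0=(-\Delta+\mu)^{-1}$ on $\bbR^2$, and put $k_\kappa=4\pi\mu\Gamma_\kappa^2$. By scaling and Plancherel's theorem, $k_\kappa(t,x)=\kappa^2k_1(\kappa t,\kappa x)$ is a probability density.

Fix an open square $\Omega$. For Hermitian $\eta\in C_0^\infty(\Omega;\bbC^{m\times m})$, let $\eta^\circ=\eta-m^{-1}(\tr\eta)I$, and put
\[
a_\eta(x)=\sup_t\big(\|\partial_t\eta(t,x)\|+\|\partial_x\eta(t,x)\|+w(x)\|\eta^\circ(t,x)\|\big).
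\]

\begin{lemma}\label{l6.1}
Let $\Phi$ be regular and dominated by $w$, and let $\kappa$ be large. Then $\eta E\in\cB_1$, and with $C$ depending only on $m$ and $\Omega$,
\begin{equation}\label{6.1}
\bigg|\mu\tr(\eta E)+\f1{2\pi}\iint\tr\big((\partial_t\eta)(k_\kappa*\Phi)\big)\bigg|\le C\kappa\int_\bbR a_\eta d_\kappa^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let the operators $\bsD,R_j,S,E$ belong to the potential $s\Phi$, $0\le s\le1$, and let a dot denote $d/ds$. From $\dot G^+=-G^+\cV G^+$ and \eqref{4.1},
\[
\dot R_1=-S^*\Phi R_1-R_1\Phi S,\qquad\dot R_2=-S\Phi R_2-R_2\Phi S^* .
\]
With $Y=R_1\Phi R_2$, this says that
\begin{equation}\label{6.2}
\dot E=[\bsD,Y]+[\bsD,Y]^*,\qquad[\bsD,Y]=S\Phi R_2-R_1\Phi S .
\end{equation}
Since $\Phi$ is regular, $Y$, $S\Phi R_2$, $R_1\Phi S$, and their adjoints map $\cH$ to $W^3$, continuously in $s$. By Appendix \ref{sA}\,(b), they become trace class on multiplication by a bounded function of compact support. Lemma \ref{lA.1} with $T=\eta Y$ gives
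\[
\tr(\eta[\bsD,Y])=-\tr(X_sY),\qquad X_s=[\bsD,\eta]=\partial_t\eta-i\partial_x\eta+s[\Phi,\eta^\circ].
\]
As $E=0$ at $s=0$, we conclude that $\eta E\in\cB_1$, and that at $s=1$,
\begin{equation}\label{6.3}
\tr(\eta E)=-2\Re\int_0^1\tr(X_sR_1\Phi R_2)\,ds .
\end{equation}

Let $r_1,r_2$ be the diagonal blocks of the kernel $r$ for $s\Phi$. The trace of a product of two Hilbert--Schmidt operators can be computed from their kernels, so
\[
\tr(X_sR_1\Phi R_2)=\iint\tr\Big(|\rho|^{-2}X_s(\,\cdot\,,y)\,[r_1(x,y)\rho]^*\,\Phi(\,\cdot\,,x)\,[r_2(x,y)\rho]\Big)\,dx\,dy .
\]
Here $|\rho|^{-2}X_s(\,\cdot\,,y)$ has norm at most $Ca_\eta(y)$. By \eqref{4.3} and \eqref{4.4}, replacing $r_1$ and $r_2$ by $r_0$ changes the integral by at most
\[
C\kappa^{-1}\iint a_\eta(y)d_\kappa(y)w(x)e^{-\kappa|x-y|/2}\,dx\,dy\le C\kappa^{-1}\int_\bbR a_\eta d_\kappa^2\,dy .
\]
Finally, $\mu\tr(X_sR_0\Phi R_0)=(4\pi)^{-1}\iint\tr(X_s(k_\kappa*\Phi))$. The matrix $X_s-\partial_t\eta$ is skew-Hermitian and $k_\kappa*\Phi$ is Hermitian. So only $\partial_t\eta$ contributes to the real part, and \eqref{6.1} follows from \eqref{6.3}.
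\end{proof}

\begin{lemma}\label{l6.2}
Assume Hypothesis \ref{h2.1} and $E\in\cB_1$. Let $\wti\Phi$ be as in Lemma \ref{l4.3}, and let $w$ be the function that Lemma \ref{l4.2} provides for $\wti\Phi$. Then for all sufficiently large $\kappa$, with $C$ independent of $\kappa$ and $\eta$,
\begin{equation}\label{6.4}
\bigg|\mu\tr(\eta E)+\f1{2\pi}\iint\tr\big((\partial_t\eta)(k_\kappa*\wti\Phi)\big)\bigg|\le C\kappa\int_\bbR a_\eta d_\kappa^2\,dx+C\kappa^{-2}\|\eta\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\wti E$ belong to $\wti\Phi$, and let $E^{(n)}$ belong to the mollifications $\wti\Phi_n$. By \eqref{4.9}, $\eta\wti E\in\cB_1$ and $\mu\|\eta(E-\wti E)\|_1\le C\kappa^{-2}\|\eta\|_\infty$. In particular, $\tr(\eta\wti E(\mu'))\to0$ as $\mu'\to\infty$. Since $\wti\Phi_n\to\wti\Phi$ in $L^1(\bbR^2)$, Lemma \ref{l6.1} reduces \eqref{6.4} to the claim that
\begin{equation}\label{6.5}
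\tr(\eta E^{(n)}(\mu))\to\tr(\eta\wti E(\mu))\quad\text{as } n\to\infty .
\end{equation}

Let $\mu'>\mu$. The identity $R_j(\mu)-R_j(\mu')=(\mu'-\mu)R_j(\mu)R_j(\mu')$ and the Hilbert--Schmidt convergence in Lemma \ref{l4.2} show that
\[
\eta\big(E^{(n)}(\mu)-E^{(n)}(\mu')\big)1_\Omega\to\eta\big(\wti E(\mu)-\wti E(\mu')\big)1_\Omega\quad\text{in }\cB_1 .
\]
Moreover, \eqref{6.1} gives $|\tr(\eta E^{(n)}(\mu'))|\le C_\eta(\mu')^{-1/2}$ uniformly in $n$. Letting first $n\to\infty$ and then $\mu'\to\infty$ proves \eqref{6.5}.
\end{proof}

If $\eta$ is scalar, then $a_\eta$ is bounded, and by \eqref{4.2}, $\kappa\int d_\kappa^2\le\delta_\kappa\|\kappa d_\kappa\|_{L^1}\to0$. Also $k_\kappa*\wti\Phi\to\wti\Phi$ in $L^1(\bbR^2)$. Thus, under the assumptions of Lemma \ref{l6.2},
\begin{equation}\label{6.6}
\lim_{\mu\to\infty}\mu\tr(\eta E(\mu))=\cF_\eta(\Phi)\quad\text{for all real-valued }\eta\in C_0^\infty(\bbR^2).
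\end{equation}
For matrix-valued $\eta$, the function $a_\eta$ may be unbounded, and we first cut away the set where $w$ is large.

\begin{proof}[Completion of the proof of Theorem \ref{t2.2}]
In view of \eqref{5.5}, it remains to show that $\liminf_{\mu\to\infty}\mu\|E(\mu)\|_1\ge(2\pi)^{-1}\Var(\Phi)$. We may assume $E\in\cB_1$. Let $\eta$ be admissible in \eqref{2.5}, with support in a square $\Omega$ whose projection to the $x$-axis is $J$. Choose $\psi\in C_0^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi(0)=1$. For $M>0$, put $\psi_\kappa(x)=\psi(\kappa d_\kappa(x)/M)$, and apply \eqref{6.4} to $\psi_\kappa\eta$.

The function $a_{\psi_\kappa\eta}$ vanishes unless $x\in J$ and $\kappa d_\kappa(x)\le2M$. It is bounded by $C_\eta(1+w+\kappa|d_\kappa'|/M)$. Hence, by \eqref{4.2},
\[
\kappa\int_\bbR a_{\psi_\kappa\eta}d_\kappa^2\,dx\le4C_\eta M\bigg(\delta_\kappa\int_J(1+w)\,dx+\|d_\kappa'\|_{L^1}\bigg)\to0 .
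\]
Also by \eqref{4.2}, $\psi_\kappa\to\psi(4\pi w/M)$ boundedly and in measure. Since $\|\psi_\kappa\eta\|_\infty\le1$, we obtain
\[
\liminf_{\mu\to\infty}\mu\|E(\mu)\|_1\ge\f1{2\pi}\bigg|\iint\psi(4\pi w(x)/M)\tr(\Phi\,\partial_t\eta)\,dt\,dx\bigg| .
\]
Let $M\to\infty$ and take the supremum over $\eta$.
\end{proof}

\section{Computing $\xi(\,\cdot\,;\bsH_2,\bsH_1)$}\label{s7}

The next estimate carries \eqref{6.6} from high energy back to a fixed $\mu$. Its constant does not depend on $\Phi$, which is why no condition at infinity is needed.

\begin{theorem}\label{t7.1}
Assume Hypothesis \ref{h2.1} and $E\in\cB_1$. Then for all real-valued $\eta\in C_0^\infty(\bbR^2)$ and all $\mu>0$,
\begin{equation}\label{7.1}
\big|\mu\tr(\eta E(\mu))-\cF_\eta(\Phi)\big|\le\tfrac14\big(\|\Delta\eta\|_\infty+\|(\partial_t-i\partial_x)^2\eta\|_\infty\big)\|E(\mu)\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
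Put $p(\mu)=\mu\tr(\eta E(\mu))$, $f=[\bsD,\eta]=(\partial_t-i\partial_x)\eta$, and $Z=R_1^2S^*$. We shall use
\[
R_1S^*=S^*R_2=-\f{dS^*}{d\mu},\qquad\ol{Z\bsD}=R_1^2(I-\mu R_1),\qquad\bsD Z=R_2^2(I-\mu R_2).
\]
Each $R_j$ is a block of $G^+G^-$, and $S^*$ is a block of $G^+$. By Lemma \ref{l4.3}\,$(i)$, every product of the operators $R_1,R_2,S^*$ that contains at least two factors $R_j$ becomes trace class on multiplication by $\eta$ or $f$.

Since $(\mu R_j)''=-2R_j^2(I-\mu R_j)$, Lemma \ref{lA.1} with $T=\eta Z$ yields
\begin{equation}\label{7.2}
p''=-2\tr\big(\eta(\ol{Z\bsD}-\bsD Z)\big)=-2\tr(fZ).
\end{equation}
By \eqref{4.11}, $\bsQ^\zeta-\bsQ$ is a constant matrix, real linear in $\zeta$. The Neumann series for $(G^\pm)^\zeta$ gives
\[
\partial R_1=S^*R_1,\qquad\partial R_2=R_2S^* .
\]
Insert these series into $f(R_j^\zeta)^2$. Every resulting term begins with one of finitely many trace class products from Lemma \ref{l4.3}\,$(i)$. So the expansion converges in trace norm for small $\zeta$, and \eqref{4.12} gives $\tr(f\,\partial(R_j^2))=0$.

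Now $[E,S^*]=2R_1S^*-S^*R_1-R_2S^*$, and therefore
\begin{align*}
\f{d}{d\mu}[E,S^*]&=-4Z+(R_1S^*R_1+S^*R_1^2)+(R_2^2S^*+R_2S^*R_2)\\
&=-4Z+\partial(R_1^2)+\partial(R_2^2).
\end{align*}
Together with \eqref{7.2}, this shows that $2p'-\tr(f[E,S^*])$ is constant. Both terms tend to zero as $\mu\to\infty$, because $(\mu E)'=E-\mu(R_1E+ER_2)$ and $\|E(\mu)\|_1\to0$. Hence
\[
2p'=\tr(f[E,S^*])=\tr([S^*,f]E).
\]
The upper right block of $[G^+,f]=-G^+[\bsQ,f]G^+$ reads
\[
[S^*,f]=\mu R_1b_1R_2+S^*b_2S^*,\qquad b_1=-\Delta\eta,\quad b_2=-(\partial_t-i\partial_x)^2\eta .
\]

Fix $\mu$. By \eqref{2.4}, for $\mu'>\mu$,
\begin{equation}\label{7.3}
p(\mu')-p(\mu)=\tfrac12\tr\big(T_{\mu'}E(\mu)\big),\qquad T_{\mu'}=\int_\mu^{\mu'}K_1\big(sR_1b_1R_2+S^*b_2S^*\big)K_2\,ds,
\end{equation}
where all operators under the integral are evaluated at $s$. Recall that $S^*S=\bsH_1R_1^2$ and $SS^*=\bsH_2R_2^2$. For $\lambda\ge0$,
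\[
\int_\mu^\infty\f{\max(s,\lambda)(\lambda+\mu)^2}{(\lambda+s)^4}\,ds\le\int_\mu^\infty\f{(\lambda+\mu)^2}{(\lambda+s)^3}\,ds=\f12 .
\]
By the spectral theorem, if $N(s)$ is any of $s^{1/2}R_1K_1$, $s^{1/2}R_2K_2$, $SK_1$, or $S^*K_2$, then $\int_\mu^\infty\|N(s)u\|^2ds\le\|u\|^2/2$. The Cauchy--Schwarz inequality gives $\|T_{\mu'}\|\le(\|b_1\|_\infty+\|b_2\|_\infty)/2$. Let $\mu'\to\infty$ in \eqref{7.3} and use \eqref{6.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.3}]
Apply \eqref{7.1} to $\eta_L$. The right side is $O(L^{-2})$. Since $\eta_L\to I$ strongly, $\tr(\eta_LE(\mu))\to\tr E(\mu)$. Thus the limit \eqref{2.10} exists and
\begin{equation}\label{7.4}
\cF(\Phi)=\mu\tr E(\mu)\quad\text{for every }\mu>0 .
\end{equation}
The right side does not involve $\eta$, and the left side does not involve $\mu$. In particular, the limit \eqref{1.1} exists and equals $\cF(\Phi)$. By Krein's trace formula, \eqref{7.4} says that
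\[
\int_0^\infty\f{\xi(\lambda;\bsH_2,\bsH_1)-\cF(\Phi)}{(\lambda-z)^2}\,d\lambda=0
\]
for $z<0$, and hence for all $z\in\bbC\setminus[0,\infty)$. By Appendix \ref{sA}\,(d), the numerator, extended by zero to $\lambda<0$, is a.e.\ constant. So it vanishes a.e.
\end{proof}

\section{The Witten Index}\label{s8}

We now turn to the consequences of the two theorems.

\begin{proof}[Proof of Corollary \ref{c2.4}]
Hypothesis \ref{h2.1} holds by \eqref{2.6}, and $E\in\cB_1$ by Theorem \ref{t2.2}. Integrate by parts in $t$ for fixed $x$ in \eqref{2.8}. Dominated convergence, with majorant a multiple of $v$, then gives $\cF(\Phi)=(2\pi)^{-1}\int\tr(\Phi_+-\Phi_-)\,dx$. Now apply Theorem \ref{t2.3} and Lemma \ref{l3.1}.
\end{proof}

For fields of one sign, the Witten index is defined exactly when the flux is finite.

\begin{corollary}\label{c8.1}
Assume Hypothesis \ref{h2.1}, and suppose that $\partial_t\Phi\ge0$ in the sense of distributions. Then $E\in\cB_1$ if and only if the measure $\tr\partial_t\Phi$ is finite. In that case,
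\[
W_r(\bsD)=\mu\|E(\mu)\|_1=(2\pi)^{-1}\Var(\Phi)\quad\text{for all }\mu>0 .
\]
\end{corollary}

\begin{proof}
Here $\Var(\Phi)$ is the total mass of $\tr\partial_t\Phi$. If it is finite, then $E\in\cB_1$ by Theorem \ref{t2.2}. Conversely, let $E\in\cB_1$. Monotone convergence in \eqref{2.10}, with $\eta$ radially decreasing, gives $\Var(\Phi)=2\pi\cF(\Phi)<\infty$. Finally, $\cF(\Phi)=\mu\tr E\le\mu\|E\|_1\le(2\pi)^{-1}\Var(\Phi)$, so equality holds throughout.
\end{proof}

\begin{corollary}\label{c8.2}
Let $a_1,a_2$ be smooth Hermitian matrix functions on $\bbR^2$, with curvature $F_a=\partial_ta_2-\partial_xa_1+i[a_1,a_2]$. Let $\bsD$ be the maximal operator $(\partial_t+ia_1)-i(\partial_x+ia_2)$. Then
\[
\sup_{\mu>0}\mu\|E(\mu)\|_1=\f1{2\pi}\iint\tr|F_a| .
\]
Whenever $E\in\cB_1$, and in particular whenever $F_a$ is integrable,
\[
W_r(\bsD)=\xi(\lambda;\bsH_2,\bsH_1)=\lim_{L\to\infty}\f1{2\pi}\iint\eta_L\tr F_a\quad\text{for a.e.\ }\lambda>0 .
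\]
\end{corollary}

\begin{proof}
Let $U$ solve $\partial_tU=-ia_1U$, $U(0,x)=I$. Then $U$ is smooth and unitary, and $U^*\bsD U=\partial_t-i\partial_x+\Phi$, where $\Phi=U^*a_2U-iU^*\partial_xU$ is smooth and Hermitian with $\partial_t\Phi=U^*F_aU$. Apply Theorems \ref{t2.2} and \ref{t2.3}.
\end{proof}

\begin{remark}\label{r8.3}
$(i)$ In Theorem \ref{t2.3}, Krein's formula also gives $\tr(e^{-s\bsH_1}-e^{-s\bsH_2})=\cF(\Phi)$ for all $s>0$. Thus the semigroup regularized Witten index has the same value.

$(ii)$ Theorem \ref{t2.3} covers potentials with $\Var(\Phi)=\infty$. For example, let $\Phi$ be any bounded function with compact support. Then $\dom(\bsQ)=W^1\oplus W^1$, so Lemma \ref{l4.3}\,$(i)$ holds with $3$ in place of $4$. Writing $G_0^\pm$ for the free resolvents, we get $R-R_0=-R_0\cV G^--G_0^+\cV R\in\cB_1$, and hence $E\in\cB_1$. For fields that change sign, Theorem \ref{t2.2} therefore characterizes the property $\|E(\mu)\|_1=O(\mu^{-1})$, and not the trace class property at a fixed $\mu$.
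\hfill$\Diamond$
\end{remark}

\appendix
\section{Facts on Trace Ideals and Spectral Shift Functions}\label{sA}

(a) Let $T\in\cB_p$, $1\le p<\infty$, and suppose that $X_n\to X$ and $Y_n^*\to Y^*$ strongly. Then (\cite[Lemma 3.4]{GLMST11})
\begin{equation}\label{A.1}
\|X_nTY_n-XTY\|_p\to0 .
\end{equation}
If $T_n\to T$ weakly, then (\cite[Theorem 2.7]{Si05})
\begin{equation}\label{A.2}
\|T\|_1\le\liminf_{n\to\infty}\|T_n\|_1 .
\end{equation}

(b) If $b$ is bounded with compact support in $\bbR^2$, $p\ge1$, and $sp>2$, then $b(I-\Delta)^{-s/2}\in\cB_p$ (\cite[Theorems 4.1 and 4.5]{Si05}).

(c) If $X,Y$ are bounded and both $XY$ and $YX$ are trace class, then $\tr(XY)=\tr(YX)$ (\cite[Corollary 3.8]{Si05}). We also need a version with an unbounded factor.

\begin{lemma}\label{lA.1}
Let $T\in\cB_1$ have range in $\dom(\bsD)$, and suppose that $\bsD T$ and $\ol{T\bsD}$ are trace class. Then $\tr(\bsD T)=\tr(\ol{T\bsD})$.
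\end{lemma}

\begin{proof}
The operator $\mu S=\mu\bsD R_1$ is bounded and extends $\mu R_2\bsD$. Hence
\[
\tr(\mu R_2\bsD T)=\tr(\mu ST)=\tr(\mu TS)=\tr(\ol{T\bsD}\,\mu R_1).
\]
As $\mu\to\infty$, $\mu R_j\to I$ strongly, and \eqref{A.1} applies.
\end{proof}

(d) Let $T_1,T_2$ be self-adjoint with trace class resolvent difference. By Krein's theorem (\cite[Sects.\ 8.7 and 8.9]{Ya92}), there is a real-valued function $\xi(\,\cdot\,;T_2,T_1)\in L^1(\bbR;(1+\lambda^2)^{-1}d\lambda)$ such that
\[
\tr\big((T_1-z)^{-1}-(T_2-z)^{-1}\big)=\int_\bbR\f{\xi(\lambda;T_2,T_1)}{(\lambda-z)^2}\,d\lambda,\qquad z\in\bbC\setminus\bbR .
\]
By Stieltjes inversion, a real-valued function in this weighted space for which the integral vanishes identically is a.e.\ constant. If $T_1,T_2\ge0$, then $\xi$ can be chosen to vanish on $(-\infty,0)$. The formula then extends to $z<0$, and $\tr(e^{-sT_1}-e^{-sT_2})=s\int_0^\infty\xi(\lambda;T_2,T_1)e^{-s\lambda}d\lambda$ for $s>0$.

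\end{document}
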